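\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\Roman{section}}
\newcommand{\oR}{\mathbb R}
\newcommand{\oC}{\mathbb C}
\newcommand{\oS}{\mathbb S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\bf Failure of Euclidean reconstruction\\ for strictly localizable quantum fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In every space-time dimension $d\ge3$, we construct Euclidean invariant, symmetric, reflection positive Schwinger functions whose singularities are bounded by any prescribed function of faster than power growth, while the analytic continuation of the three-point function exceeds any prescribed bound, both near the real space and at large real times. Hence these properties do not suffice to reconstruct a field of any Jaffe class, an ordinary Fourier hyperfunction field, or a field with a fundamental length. The cluster property is not imposed in this example. A second example, with the same real-time behavior, is tempered, has the cluster property, and is reflection positive up to any prescribed order.
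\end{abstract}

\section{Introduction}

The Osterwalder--Schrader theorem is the principal means of passing from a Euclidean field theory to a relativistic one. Its first version~\cite{OS1} asserted that tempered, Euclidean invariant, reflection positive Schwinger functions continue to tempered Wightman distributions, with symmetry supplying locality and the cluster property supplying uniqueness of the vacuum. The proof had a gap, and the corrected version~\cite{OS2} adds the linear growth condition, which ties together the bounds on functions of all orders. Glaser~\cite{G} showed that the analytic continuation exists without this condition and suggested that its tempered behavior cannot be guaranteed. Equivalence of the two formulations can be restored by a further hypothesis~\cite{Z}, and temperedness is automatic for conformal four-point functions~\cite{KQR}. To our knowledge, the literature contains no example in which reconstruction actually fails.

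It has long been hoped that the growth condition would become unnecessary in a larger class of generalized functions; see Schmidt's survey~\cite{Sch}, which traces this conjecture to Osterwalder and Schrader. The natural candidates are Jaffe's strictly localizable fields~\cite{J}, whose Euclidean formulation was studied in~\cite{CT}, Fourier hyperfunction fields~\cite{NM1}, and fields with a fundamental length~\cite{BN}. Nagamachi and Mugibayashi~\cite{NM2} obtained an equivalence theorem, but only after passing to \emph{modified} Fourier hyperfunctions in the time variables. These require estimates only in sectors that keep away from the real axis. The problem is whether any of the classes between the tempered one and this extreme one will do.

We prove that none of them will. Invariance, symmetry, and reflection positivity imply no bound at all on the three-point function at real times, even for Schwinger functions that are as close to tempered as one wishes. We do not settle the original question, in which exact temperedness, the cluster property, and positivity at all orders are required together. We do show that it has a negative answer if positivity is required only up to any given finite order.

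The construction starts from a positive kernel that describes a heavy particle and a classical field appearing one unit of time after the particle is created. This kernel is not local. We approximate it by local functions, exponentially well in the mass, and these functions are exponentially small at Euclidean points. The remaining defect of positivity is dominated by Wick polynomials. Positivity at higher orders is then restored by a device going back to Boas~\cite{B}, which Yngvason~\cite{Y} developed for functionals on the Borchers algebra. The last step is the exponentiation of conditionally positive functionals, as in Hegerfeldt's work~\cite{H}.

Section~II states the results. The domination by Wick polynomials is established in Sec.~III and the approximation theorem in Sec.~IV. The examples are assembled in Sec.~V and commented on in Sec.~VI. A geometric lemma is proved in the Appendix.

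\section{Basic definitions and the main results}

Let $d\ge3$, let $z\cdot w=z^0w^0-\mathbf z\mathbf w$ on $\oC^d$, and put $\sigma(z)=-z\cdot z$ and $e_0=(1,\mathbf 0)$. We write $V^+$ for the open forward cone, $\cT=\oR^d+iV^+$, and $\oS=\oC\setminus(-\infty,0]$. Recall that $\sigma(\pm\cT)\subset\oS$. For a configuration $(z_1,\dots,z_n)$, we set $\sigma_{ij}=\sigma(z_i-z_j)$, and we let $\Omega_n$ be the set where $\sigma_{ij}\in\oS$ for all $i\ne j$. It contains the Wightman tube $\{z_{j+1}-z_j\in\cT\}$ and all configurations of distinct Euclidean points $(i\tau,\mathbf x)$. On Euclidean points, complex conjugation is time reflection.

By a \emph{sequence} $S=(S_n)_{n\ge0}$ we mean real continuous functions of distinct Euclidean points that are Euclidean invariant and symmetric. Thus axioms (E1) and (E3) of~\cite{OS1} always hold, and $S$ is a function on finite sets $X$. Let $\delta(X)$ be the least distance between points of $X$. For finite sets $X,Y$ of points with positive times, put
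\[
K_S(X,Y)=S(\bar X\cup Y).
\]
For any kernel $K$ on such sets and finitely supported functions $f,g$, we write $K[f,g]=\sum\overline{f(X)}K(X,Y)g(Y)$. The part of $f$ supported on $p$-point sets is denoted by $f_p$ and is said to have order $p$. The other axioms, for $S_0=1$, are used in the following pointwise form, which implies the form given in~\cite{OS1}.
\begin{enumerate}
\item[(E0)] \emph{Temperedness.} $|S_n|\le C_n(1+\delta^{-N_n})$.
\item[(E2)] \emph{Reflection positivity.} $K_S[f,f]\ge0$ for all $f$.
\item[(E4)] \emph{Cluster property.} $S(X\cup(Y+a))\to S(X)S(Y)$ as $|a|\to\infty$.
\end{enumerate}
If $S_3$ has an analytic continuation $W_3$ to the Wightman tube, we put
\[
w(t,\tau)=W_3(-i\tau e_0,\;te_0,\;i\tau e_0),\qquad t\in\oR,\ \tau>0.
\]
This is the expectation value of the field at time $t$ in the vector $e^{-\tau H}\varphi(0)\Psi_0$.

\medskip\noindent
{\bf Theorem 1:} {\it Let $\omega\colon(0,\infty)\to[1,\infty)$ be continuous, with $r^n\omega(r)\to\infty$ as $r\to0$ for every $n$, and let $\Xi$ be any positive function on $(0,\infty)$. There is a sequence $S$ with $S_0=1$ that satisfies (E2) and the bounds $|S_n|\le C_n\,\omega(\delta)$, such that $S_3$ continues analytically to the Wightman tube and
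\begin{equation}
\limsup_{\tau\to0}\frac{w(1,\tau)}{\Xi(1/\tau)}=\infty,\qquad
\limsup_{t\to\infty}\frac{w(t,\tau)}{\Xi(t)}=\infty\quad(\tau=1,2,\dots).
\label{growth}
\end{equation}}

\noindent
{\bf Theorem 2:} {\it For every $\Xi$ and every integer $k\ge2$, there is a sequence $S$ with $S_0=1$ that satisfies (E0), (E4), and (E2) for all $f$ of orders at most $k$, such that $S_3$ continues analytically to the Wightman tube and~\eqref{growth} holds.}

\medskip
{\it Remark 1:} In a theory with the spectral condition, $w(t,\tau)$ is the value of the momentum-space functional on an exponential. For large fixed $\tau$, it therefore grows at most polynomially in $t$ for Jaffe fields and for fields with a fundamental length, and more slowly than any exponential for ordinary Fourier hyperfunction fields. The second relation in~\eqref{growth}, with $\Xi(t)=e^t$, excludes all these classes at once. Yet $\omega$ may be taken to be one plus the Euclidean two-point function whose spectral density is the indicator function of any given nontempered Jaffe class.

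\section{Domination of Bergman kernels by Wick polynomials}

In this section and the next, $k\ge2$ is fixed, and $C,c$ denote positive constants that may depend on $d$ and $k$. For $z\in\cT$, let $h(z)=(\Im z\cdot\Im z)^{1/2}$.

\medskip\noindent
{\bf Lemma 1:} {\it For $z,z',w\in\cT$,
\begin{gather*}
h(w)^2\le|\sigma(z-\bar w)|,\qquad |\sigma(z-w)|\le C|\sigma(z-\bar w)|,\\
h(w)^2|\sigma(z-\bar z')|\le C|\sigma(z-\bar w)|\,|\sigma(z'-\bar w)|.
\end{gather*}}

{\it Proof:} By a translation, a Lorentz transformation, and a dilation, we may assume that $w=ie_0$. Let $u=z+ie_0$ and $u'=z'+ie_0$. If $y$ and $e_0-y$ lie in $\bar V^+$, then $u+ty\in\cT$ for $|t|\le1$. So the polynomial $\sigma(u)-2t\,u\cdot y-t^2y\cdot y$ has no zeros in the unit disk, whence $|u\cdot y|\le|\sigma(u)|$ and $y\cdot y\le|\sigma(u)|$. It follows that $1\le|\sigma(u)|$ and $|u|\le C|\sigma(u)|$, and likewise for $u'$. It remains to expand $\sigma(u-2ie_0)$ and $\sigma(u-\bar u'-2ie_0)$. $\square$

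\medskip
For $\alpha>d-1$, let $\mathcal B_\alpha$ be the space of holomorphic functions on $\cT$ that are square integrable with respect to $h^{2\alpha-2d}dV$, where $dV$ is Lebesgue measure. Its reproducing kernel is a positive multiple of $\sigma(z-\bar w)^{-\alpha}$ (see~\cite{FK}, Chap.~XIII). The case $\alpha=d$ shows that $\Delta(z,w)=|\sigma(z-\bar w)|/h(z)h(w)\ge1$ satisfies
\begin{equation}
\int_\cT\Delta(z,w)^{-2d}\,h(w)^{-2d}dV(w)={\rm const}<\infty.
\label{FR}
\end{equation}

Let $Z$ be the disjoint union of the sets $Z_p=\cT^p\cap\Omega_p$, $1\le p\le2k$. On $Z_p$, put
\[
\chi_p(z)=4\sum_{i<j}\log\Bigl|1+\sqrt{\sigma(z_i-\bar z_j)}\Bigr|,\qquad
d\nu=e^{(p^2+d)\chi_p(z)}\prod_ih(z_i)^{2\alpha-2d}dV(z_i).
\]
Note that $1+|\lambda|\le|1+\sqrt\lambda|^2\le2(1+|\lambda|)$ on $\oS$. Let $\mathcal A\subset L^2(Z,\nu)$ consist of the symmetric holomorphic functions. For $f$ of orders $1,\dots,2k$, we define $\|f\|_*$ as the norm of the functional $u\mapsto\sum f(Y)u(Y)$ on $\mathcal A$. Clearly $\|f\|_*^2=\sum_p\|f_p\|_*^2$. For $z\in Z_p$ and $w\in Z_q$, let
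\[
P=\prod_{i,j}\bigl(1+|\sigma(z_i-\bar w_j)|\bigr),\qquad
\Theta=\prod_i\min(1,h(z_i))\prod_j\min(1,h(w_j)).
\]

\noindent
{\bf Lemma 2:} {\it For every sufficiently large $\alpha$, there is $N\ge1$ such that each measurable kernel with $|K|\le\Theta^{-d}P^{-N}$ defines an operator of norm at most $C$ on $L^2(Z,\nu)$. There is an order-preserving linear map $f\mapsto\hat f\in L^2(Z,\nu)$ with $\|\hat f\|=\|f\|_*$ such that $K[f,g]=\langle\hat f,K\hat g\rangle$ whenever this kernel is also symmetric and antiholomorphic in $z$, and symmetric and holomorphic in $w$.}

\medskip
{\it Proof:} By Lemma 1, there is $N_1$ independent of $\alpha$ such that
\[
\Theta^{-d}\,e^{(p^2+d)\chi_p(z)/2+(q^2+d)\chi_q(w)/2}\prod_{i,j}\Delta(z_i,w_j)^{2d}\le C(P/\Theta)^{N_1}.
\]
Also $\prod h(z_i)\prod h(w_j)\le\Theta P$. Take $\alpha\ge N_1$ and $N\ge\alpha+N_1$. After the unitary passage to the measure $\prod h^{-2d}dV$, the kernel is at most $C\prod\Delta(z_i,w_j)^{-2d}$, and Schur's test applies by~\eqref{FR}.

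By the mean value property, there is a compactly supported $\psi$ with $\sum f(Y)u(Y)=\int u\psi\,d\nu$ for all symmetric holomorphic $u$. Let $\hat f$ be its orthogonal projection onto the complex conjugate space $\bar{\mathcal A}$. Then $\|\hat f\|=\|f\|_*$. The last assertion follows because both $K$ and its adjoint have range in $\bar{\mathcal A}$. $\square$

\medskip
We shall use the following case of the Ohsawa--Takegoshi--Manivel theorem (\cite{D}, Theorem~4.1, applied to the trivial bundle with metric $e^{-\chi}$). Let $\mathcal X\subset\oC^n_z\times\oC^r_\lambda$ be a pseudoconvex domain, let $s=\lambda-F(z)$ with $F$ holomorphic, and let $\psi,\chi$ be smooth functions such that $|s|^2\le e^{\chi-2}$ and both $\psi-r\chi$ and $\psi-(r+1)\chi$ are plurisubharmonic. Then every holomorphic $u$ on $\{s=0\}$ for which the right-hand side below is finite has a holomorphic extension $\tilde u$ with
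\begin{equation}
\int_{\mathcal X}|\tilde u|^2e^{-\psi}dV\le C_r\int_{s=0}|u|^2e^{r\chi-\psi}dV(z).
\label{OT}
\end{equation}

For a Wick polynomial $\varphi$ in generalized free fields, we denote by $\Psi(Y)$ the Fock vector $\prod_{y\in Y}\varphi(y)\Psi_0$, which is defined by Wick's theorem for every finite set of positive-time Euclidean points. We put $\Psi(f)=\sum f(Y)\Psi(Y)$.

\medskip\noindent
{\bf Theorem 3:} {\it Let $\alpha$ be sufficiently large and $1\le p\le2k$. There are a hermitian scalar Wick polynomial $\varphi_p$, whose Schwinger functions $G^{(p)}$ satisfy (E0), (E2), and (E4), and an orthogonal projection $E$ in its Fock space such that $E\Psi(Y)=0$ for $|Y|<p$ and
\[
\|f\|_*\le C\|E\Psi(f)\|\qquad\text{for all $f$ of order $p$}.
\]}

{\it Proof:} Let $u\in\mathcal A$ be supported on $Z_p$, and let $r=p(p-1)/2$. We first make the $\sigma_{ij}$ into independent variables; for $p=1$ this step is void. Apply~\eqref{OT} with $\mathcal X=\cT^p\times\oS^r$, $s_{ij}=\lambda_{ij}-\sigma_{ij}$, and
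\[
\chi=\chi_p(z)+4\sum\log\bigl|1+\sqrt{\lambda_{ij}}\bigr|+C,\qquad
e^{-\psi}=\prod h(z_i)^{2\alpha-2d}\prod|\lambda_{ij}|^{2d-2}.
\]
The bound on $s$ follows from Lemma 1. The terms in $\lambda$ are pluriharmonic. The function $\log(1+\sqrt{\sigma(z-\bar w)})$ is holomorphic in $(z,\bar w)$ and has imaginary part less than $\pi/2$ in modulus. This remains true after affine automorphisms of $\cT$ are applied to $z$ and $w$ separately. These automorphisms act transitively and preserve the positive definite Levi form of $-\log h$. By Cauchy's estimates at $(ie_0,ie_0)$, the Levi form of $\chi_p$ is therefore bounded by a multiple of that of $-\sum\log h(z_i)$. So the hypotheses hold for large $\alpha$. By Lemma 1 again, the right-hand side of~\eqref{OT} is at most $C\|u\|^2$.

The Paley--Wiener theorem in the strips $|\Im\log\lambda_{ij}|<\pi$ now gives
\begin{equation}
u(z)=\int_{\oR^r}u_t(z)\prod_{i<j}\sigma_{ij}^{-d+it_{ij}}\,dt,\qquad
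\int\|u_t\|^2\prod_{i<j}\frac{\sinh2\pi t_{ij}}{t_{ij}}\,dt\le C\|u\|^2,
\label{PW}
\end{equation}
where $u_t\in\mathcal B_\alpha^{\otimes p}$. For $\Re s>d/2-1$, the K\"all\'en--Lehmann density of $\sigma^{-s}$ is a fixed multiple of $(m^2/4)^{s-d/2}/\Gamma(s)\Gamma(s+1-d/2)$. Let $\phi$ be the hermitian generalized free field with two-point function $\sigma^{-d}$, and let $\phi^t$ be obtained by multiplying its component of mass $m$ by $(m^2/4)^{-it}$. Then $(\phi^t)^*=\phi^{-t}$, and the contraction of $\phi^t$ with $\phi^{t'}$ is $g_{t+t'}(\sigma)$, where
\[
g_t(\sigma)=\gamma(t)\sigma^{-d+it},\qquad
\gamma(t)=\frac{\Gamma(d-it)\Gamma(1+d/2-it)}{\Gamma(d)\Gamma(1+d/2)}.
\]
We have $|\gamma|\le1$ and, by Stirling's formula, $|\gamma(t)|^2t^{-1}\sinh2\pi t\ge c(1+t^2)$. Let $\mathsf p$ denote any product of the probability measures $dt/\pi(1+t^2)$. Then~\eqref{PW} becomes
\begin{equation}
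u(z)=\int v_t(z)\prod_{i<j}g_{t_{ij}}(\sigma_{ij})\,d\mathsf p(t),\qquad\int\|v_t\|^2d\mathsf p\le C\|u\|^2.
\label{rep}
\end{equation}

Take independent copies $\phi_{ij}$, $i<j$, of $\phi$. For each $i$, take an orthonormal basis $\{e_n\}$ of $L^2(\mathsf p)$ in the variables $(t_{ij})_{j>i}$, and further independent charged generalized free fields $\mu_{in}$ with two-point function $\sigma^{-\alpha}$. Put
\[
O_i=\sum_n\mu_{in}\int\overline{e_n(t)}\prod_{j>i}\phi_{ij}^{t_{ij}}\prod_{j<i}\phi_{ji}\;d\mathsf p(t),\qquad
\varphi_p=\sum_{i=1}^p(O_i+O_i^*).
\]
By Wick's theorem and Parseval's identity, each $G^{(p)}_n$ is a finite sum of $\mathsf p$-integrals of products of the functions $\sigma^{-\alpha}$ and $g_t$. This gives (E0) and (E4), and $K_{G^{(p)}}$ is the Gram kernel of the vectors $\Psi(Y)$.

Let $E$ project onto the states that contain, for each $i$, one particle created by the fields $\mu_{in}$, and no other quanta. Then $E\Psi(Y)=0$ for $|Y|<p$. If $Y=\{z_1,\dots,z_p\}$, each $O_i$ must occur once and all the $\phi_{ij}$ must be contracted. Hence $E\Psi(Y)$ is the vector-valued function
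\[
t\mapsto\sum_\pi\prod_{i<j}g_{t_{ij}}(\sigma_{\pi(i)\pi(j)})\;\kappa_{z_{\pi(1)}}\otimes\dots\otimes\kappa_{z_{\pi(p)}}
\]
in $L^2(\mathsf p)$, where $\pi$ runs over the permutations and $\langle\kappa_z,\kappa_w\rangle=\sigma(w-\bar z)^{-\alpha}$. Up to a constant, $\kappa_z$ is the evaluation functional on $\mathcal B_\alpha$. Pairing with $v_t$ and using~\eqref{rep} and the symmetry of $u$, we obtain $|\sum f(Y)u(Y)|\le C\|u\|\,\|E\Psi(f)\|$. $\square$

\medskip
From now on, $\alpha$ and $N$ are fixed so that Lemma 2 and Theorem 3 hold.

\section{Approximation of a positive kernel by local functions}

For $0\le m\le2k-2$, let $\cR_m$ be the set of configurations $\zeta=(a,x_1,\dots,x_m,b)\in\Omega_{m+2}$ whose points all lie in $\cT\cup(-\cT)$, with both tubes occupied. Let $\zeta_0=(0,e_0,\dots,e_0,0)$. For a small $\rho_0>0$ common to all $m$, let $\cU\subset\cR_m$ be the set where each point is within $\rho_0$ of the corresponding point of $\zeta_0$ and
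\begin{equation}
a\in-\cT,\qquad b\in\cT,\qquad\Im\sigma(x_j-a)<0<\Im\sigma(x_j-b).
\label{side}
\end{equation}
Writing $[\zeta]^2$ for the sum of the squares of all coordinates, we put, for $M\ge1$,
\[
L(\zeta)=i(b^0-a^0)-[\zeta-\zeta_0]^2,\qquad
Q_m(\zeta)=\int_{\mathcal P}1_\cU(g\zeta)\,e^{ML(g\zeta)}dg,
\]
where $dg$ is the Haar measure of the proper orthochronous Poincar\'e group $\mathcal P$. Let $\hat Q_m(\zeta)=Q_m(\zeta)+Q_m(-\zeta)$.

These functions form a positive kernel. For $w\in Z_q$, $q\le k$, let $\psi(w)$ be the sum over $l$ of
\[
\exp M\Bigl(iw_l^0-[w_l]^2-\sum_{j\ne l}[w_j-e_0]^2\Bigr),
\]
where the $l$th term is kept only if $|w_l|<\rho_0$ and, for all $j\ne l$, $|w_j-e_0|<\rho_0$ and $\Im\sigma(w_j-w_l)>0$. Near $\zeta_0$, the inequalities in~\eqref{side} are automatic for points in opposite tubes. So for $z\in Z_p$, $w\in Z_q$, and $m=p+q-2$,
\begin{equation}
\frac1{m!}\sum_\pi\hat Q_m\bigl(\pi(\bar z,w)\bigr)=\int_{\mathcal P}\Bigl(\overline{\psi(gz)}\,\psi(gw)+\psi(g(-\bar z))\,\overline{\psi(g(-\bar w))}\Bigr)dg,
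\label{gram}
\end{equation}
where $\pi$ runs over the permutations of the $m+2$ points.

On $\cU$, conditions~\eqref{side} imply $|\Im x_j|\le C\Im(b^0-a^0)$. If $\rho_0$ is small, it follows that
\begin{equation}
\Re L(\zeta)\le-c\bigl(|\Re\zeta-\zeta_0|^2+|\Im\zeta|\bigr),\qquad\zeta\in\cU.
\label{ReL}
\end{equation}
All the $\sigma_{ij}$ are bounded on the support of $\hat Q_m$. For $m\ge1$, the set $\{g\colon g\zeta\in\cU\}$ has uniformly bounded measure, because the stabilizer of $\zeta_0$ is compact. For $m=0$, its measure is at most $Ch(b)^{2-d}$, and so $|\hat Q_0|\le C\Theta^{-d}P^{-N}$.

Let $m\ge1$. The function $J(\lambda)=(\sqrt\lambda-1)/(\sqrt\lambda+1)$ maps $\oS$ conformally onto the unit disk. We replace the invariants by the bounded variables $y=(A,B)$, where
\begin{gather*}
A_j=1-iJ(\sigma(x_j-a)),\qquad A_{m+j}=1+iJ(\sigma(x_j-b)),\\
B_0=J(1+\sigma(a-b)),\qquad B_{ij}=J(1+\sigma(x_i-x_j))\quad(i<j).
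\end{gather*}
As $\zeta\to\zeta_0$ within $\cU$, we have $y\to0$, and the map from $y$ to the invariants is biholomorphic near $y=0$. Put
\[
D=\sum\Re A_j+|B_0|+\sum|B_{ij}|.
\]
Since $2\Re A=|A|^2+(1-|A-1|^2)$, the number $\Re A_j$ is small only if its invariant $\sigma$ is near $-1$ and on the side of the cut prescribed by~\eqref{side}. In that case it is comparable to $|\sigma+1|^2+|\Im\sigma|$. Hence~\eqref{ReL} gives
\begin{equation}
|\hat Q_m|\le Ce^{-cMD}\quad\text{on }\cR_m.
\label{Qbound}
\end{equation}

\noindent
{\bf Lemma 3:} {\it (a) There are $\kappa_0,\kappa_1>0$ such that
\[
\Pi(y)=-\frac1m\Bigl(\sum A_j+\kappa_0B_0+\kappa_1\sum B_{ij}\Bigr)
\]
satisfies $\Re\Pi\le-cD$ on $\cR_m$.

(b) If $\zeta\in\cR_m$ and $D$ is sufficiently small, then for some sign and some $g\in\mathcal P$, the configuration $g(\pm\zeta)$ lies in $\cU$ and within $C\sqrt D$ of $\zeta_0$.}

\medskip
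The proof is given in the Appendix. Let $\zeta_\epsilon=(-i\epsilon e_0,e_0,i\epsilon e_0)$.

\medskip\noindent
{\bf Theorem 4:} {\it For $1\le m\le2k-2$ and $M\ge1$, there is a function $F_m$ of the invariants $\sigma_{ij}$, holomorphic on the product of the cut planes $\oS$, such that
\begin{equation}
|F_m-\hat Q_m|\le Ce^{-cM}\prod_{i<j}(1+|\sigma_{ij}|)^{-N}\quad\text{on }\cR_m.
\label{approx}
\end{equation}
Moreover, $\Re F_1(\zeta_\epsilon)\ge c_\epsilon e^{-3\epsilon M}-Ce^{-cM}$ for all small $\epsilon>0$, with $c_\epsilon>0$. None of the constants depends on $M$.}

\medskip
{\it Proof:} We first express $\hat Q_m$ near $\zeta_0$ through $y$. Let $\mathcal N=\{g\colon|g\zeta_0-\zeta_0|<\rho_0/2\}$ and
\[
I(\zeta)=\int_{\mathcal N}e^{ML(g\zeta)}dg.
\]
By~\eqref{ReL}, $\hat Q_m=I+O(e^{-cM})$ at the points of $\cU$ close to $\zeta_0$. Since $L$ is rotation invariant, $I$ is an integral over $SO(d-1)\backslash\mathcal N$. For $\zeta=\zeta_0$, its exponent $-|g\zeta_0-\zeta_0|^2$ has a unique, nondegenerate maximum. By the saddle point theorem with holomorphic parameters (\cite{Sj}, Sec.~2), uniformly in a complex neighborhood of $\zeta_0$,
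\begin{equation}
I(\zeta)=M^{-(2d-1)/2}e^{M\Phi_0(\zeta)}\bigl(I_0(\zeta)+O(1/M)\bigr),
\label{saddle}
\end{equation}
where $I_0\ne0$ and the critical value $\Phi_0$ is holomorphic. The function $\Phi_0$ is symmetric in the $x_j$ and invariant under complex Poincar\'e transformations near the identity. It vanishes at $\zeta_0$ and has differential $i\,d(b^0-a^0)$ there. The derivative of $I$ along any Poincar\'e generator is an integral over $\partial\mathcal N$, so $I$ is invariant under the same transformations up to $O(e^{-cM})$.

Such a transformation carries $\zeta$ into the slice $a=0$, $x_1\in\oC e_0$. On this slice, $\Phi_0$ and $Ie^{-M\Phi_0}$ are $O(d-1)$-invariant and bounded uniformly in $M$. An invariant holomorphic germ is a holomorphic function of the generating polynomial invariants~\cite{L}. Here these are the time components and the scalar products of the spatial components, which in turn are holomorphic functions of $y$. This representation can be made uniform. Indeed, the Banach space of bounded invariant holomorphic functions on a fixed ball is the union over $n$ of the sets of functions having a representative bounded by $n$ for $|y|<1/n$. These sets are absolutely convex, and they are closed by Montel's theorem. By Baire's theorem, one of them is a neighborhood of zero. Together with Lemma 3(b), this gives
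\begin{equation}
\hat Q_m=e^{M\Phi_0(y)}R_M(y)+O(e^{-cM})\qquad\text{on }\cR_m\cap\{D\le D_0\},
\label{local}
\end{equation}
where $D_0>0$, and $\Phi_0(y)$ and $R_M(y)$ are holomorphic and uniformly bounded on a fixed neighborhood of $y=0$. Comparing~\eqref{saddle} with~\eqref{Qbound} as $M\to\infty$ and reducing $D_0$, we find that $\Re\Phi_0\le-cD$ on this set.

Next we replace $\Phi_0$ by a polynomial whose real part is negative on all of $\cR_m$. By averaging, we may assume that $\Phi_0(y)$ is symmetric under permutations of the $x_j$. At $\zeta_0$,
\[
dA_j=-i\,d(x_j^0-a^0),\qquad dA_{m+j}=i\,d(x_j^0-b^0),\qquad dB=0.
\]
Hence the part of $\Phi_0(y)$ linear in $A$ is $-m^{-1}\sum A_j$. Give weight one to the variables $A$ and weight two to the variables $B$, and let $\|y\|$ be the maximum of all $|A_j|$, $|B_0|^{1/2}$, and $|B_{ij}|^{1/2}$. Then
\[
\Phi_0=\Pi+q+O(\|y\|^3),
\]
where $q$ is a homogeneous polynomial of weight two. On $\cR_m$, we have $\|y\|\le2$ and $\|y\|^2/2\le D\le C\|y\|$. So $|q|\le CD$, and after reducing $D_0$ again, $\Re(\Pi+q)\le-cD$ for $D\le D_0$.

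The values of $\Pi$ on $\cR_m$ lie in a closed left half-disk. For any $\beta>0$, there is a polynomial $\Upsilon$ with $\Upsilon(0)=1$ whose values on this half-disk are within $\beta$ of $[0,1]$ and satisfy $|\Upsilon(t)|\le\beta$ for $|t|\ge\beta$. To obtain it, apply Runge's theorem to $(1-t/\varrho)^{-\beta/4}$ with $\varrho>0$ small. Put
\[
\Phi=\Pi+q\,\Upsilon(\Pi).
\]
For $D\le D_0$, this differs from a convex combination of $\Pi$ and $\Pi+q$ by at most $C\beta D$. For $D\ge D_0$ and $\beta$ small, it differs from $\Pi$ by at most $C\beta D$. We can thus fix $\beta$ so that
\begin{equation}
\Re\Phi\le-cD\quad\text{on }\cR_m,\qquad\Phi_0-\Phi=O(\|y\|^3).
\label{peak}
\end{equation}
(That a local peak function can be replaced by a global one is a principle due to Rossi~\cite{R}. Here we also need to preserve the terms of weight two.)

Finally, let $\Lambda=\prod_{i<j}(1+\sqrt{4+\sigma_{ij}})^{-2N}$, which is holomorphic and nonzero near $y=0$. For small $\rho$, the function $H=e^{M(\Phi_0-\Phi)}R_M/\Lambda$ is bounded by $Ce^{C_1\rho^3M}$ for $\|y\|\le\rho$. Its Taylor component of weight $n$ is therefore at most $Ce^{C_1\rho^3M}(\|y\|/\rho)^n$. Let $H'$ be the sum of the components with $n\le(C_1+1)\rho^3M$. Then
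\[
|H-H'|\le Ce^{-\rho^3M}\quad(\|y\|\le\rho/3),\qquad
|H'|\le Ce^{C_2M\rho^3\log(1/\rho)}\quad(\|y\|\le2).
\]
We set $F_m=\Lambda e^{M\Phi}H'$. Where $\|y\|\le\rho/3$, estimate~\eqref{approx} follows from~\eqref{local} and~\eqref{peak}. On the rest of $\cR_m$, we have $D\ge\rho^2/18$. We fix $\rho$ so small that the decrease of $e^{M\Phi}$ there outweighs the growth of $H'$. Then $F_m$ and $\hat Q_m$ are separately bounded by the right-hand side of~\eqref{approx}.

A small imaginary translation moves $\zeta_\epsilon$ into $\cU$ without changing the invariants. Hence $F_1(\zeta_\epsilon)=I(\zeta_\epsilon)+O(e^{-cM})$. The exponent $L(g\zeta_\epsilon)$ is real for all $g$ and exceeds $-3\epsilon$ near the identity, which gives the lower bound. $\square$

\section{Construction of the examples}

The preceding results combine as follows.

\medskip\noindent
{\bf Lemma 4:} {\it Let $k\ge2$ and $0<\theta<\pi$. For every sufficiently small $\epsilon>0$ and every $t>0$, there are sequences $T=T^M$, with $T_n$ holomorphic on $\Omega_n$ and zero unless $3\le n\le2k$, that have the following properties as $M\to\infty$.
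\begin{itemize}
\item[(i)] $K_T[f,f]\ge-o(1)\|f\|_*^2$ uniformly for $f$ of orders $1,\dots,k$, and $|K_T[f,g]|\le C_M\|f\|_*\|g\|_*$ for $f,g$ of orders $1,\dots,2k$.
\item[(ii)] $|T_n|\le o(1)\prod(1+|\sigma_{ij}|)^{-1}$ uniformly at the Euclidean points and, for $n=3$, on the part $\Sigma_\theta$ of the Wightman tube where all $|\arg\sigma_{ij}|\le\pi-\theta$.
\item[(iii)] $T_3(t\zeta_\epsilon)$ is real and tends to $+\infty$.
\end{itemize}}

{\it Proof:} A dilation changes $P$ and $\Theta$ by bounded factors and preserves positivity of kernels, so we may take $t=1$. For a small $\varkappa>0$, put
\[
T_{m+2}(z)=\frac{e^{(m-1/2)\varkappa M}}{2\,m!}\sum_\pi\Bigl(F_m(\pi z)+\overline{F_m(\pi\bar z)}\Bigr),\qquad1\le m\le2k-2.
\]
Multiplying the $(p,q)$ block of~\eqref{gram} by $e^{(p+q-5/2)\varkappa M}$ preserves its positivity. For $p,q\le k$, the resulting kernel differs from $T_{p+q}(\bar z,w)$ by at most
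\[
C\bigl(e^{-\varkappa M/2}+e^{(2k\varkappa-c)M}\bigr)\Theta^{-d}P^{-N}.
\]
The first term accounts for the block $p=q=1$, and the second comes from~\eqref{approx}. For small $\varkappa$, Lemma 2 gives the first part of (i). It also gives the second part, since $|T_{p+q}(\bar z,w)|\le C_MP^{-N}$.

The configurations in (ii) can be moved into $\cR_m$ by a Euclidean motion or an imaginary translation. They, their permutations, and their conjugates satisfy $D\ge c(\theta)>0$. So (ii) follows from~\eqref{Qbound} and~\eqref{approx} if $\varkappa$ is small enough.

The configuration $\bar\zeta_\epsilon$ is a permutation of $\zeta_\epsilon$, and every nontrivial permutation of $\zeta_\epsilon$ has $D\ge c$. Therefore $T_3(\zeta_\epsilon)=e^{\varkappa M/2}(\Re F_1(\zeta_\epsilon)+O(e^{-cM}))$. By Theorem 4, this tends to $+\infty$ for small $\epsilon<\varkappa/6$. $\square$

\medskip
We apply the lemma repeatedly, for $j=2,3,\dots$, with given orders $k_j$. Assign to each $j$ a nonnegative integer $n_j$ so that every value occurs infinitely often. At the $j$th step, choose $\theta_j\le1/j$ such that $\Sigma_{\theta_j}$ contains all the earlier points $t_i\zeta_{\epsilon_i}$. Then choose an admissible $\epsilon_j\le1/j$. Put $t_j=1$ if $n_j=0$, and $t_j=n_j/\epsilon_j$ otherwise. For all large $M$, the sequence $T^{(j)}$ satisfies (ii) with $2^{-j}$ in place of $o(1)$, and
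\[
T_3^{(j)}(t_j\zeta_{\epsilon_j})\ge1+j\,\Xi(1/\epsilon_j)+j\,\Xi(t_j)+\sum_{i<j}\bigl|T_3^{(i)}(t_j\zeta_{\epsilon_j})\bigr|.
\]
Every compact subset of the Wightman tube lies in some $\Sigma_\theta$. Hence $W_3=\sum_jT_3^{(j)}$ is holomorphic in the tube and satisfies~\eqref{growth}. We remain free to increase $M$ at each step, and it remains to realize this $W_3$ as the continuation of $S_3$.

Define the commutative products
\begin{gather*}
(S*S')(X)=\sum_{X'\subset X}S(X')S'(X\setminus X'),\\
(K*K')(X,Y)=\sum_{X'\subset X,\;Y'\subset Y}K(X',Y')K'(X\setminus X',Y\setminus Y').
\end{gather*}
Powers, inverses, and exponentials below refer to them. We have $K_{S*S'}=K_S*K_{S'}$. A product of positive kernels is positive, as one sees by taking tensor products of Gram vectors, and the same holds for kernels restricted to orders at most $k$. Let $V_S(X,Y)=S(X)S(Y)$, which is a positive kernel. If $U_0=0$ and $K_U^\circ$ is the part of $K_U$ where both sets are nonempty, then
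\begin{equation}
K_{\exp U}=V_{\exp U}*\exp K_U^\circ.
\label{exp}
\end{equation}

{\it Proof of Theorem 1:} Take $k_j=j$, and consider one step, with $k=j$. Let $G=\sum_{p\le2k}G^{(p)}$. Given numbers $c_p\ge0$, we define $m_n$ for $n\ge2$ as follows. Set $m_n=0$ for odd $n$, and choose $m_2,m_4,\dots$ successively so large that the leading principal minors of $(m_{p+q}-c_p\delta_{pq})_{p,q\ge1}$ are positive. Thus $m_{2p}$ depends only on $c_1,\dots,c_p$. We take $c_p=1$ for $p\le k$ and $c_p=R$ for $p>k$, and put
\[
U^{(j)}_0=U_1^{(j)}=0,\qquad U^{(j)}_n=\eta\,m_nG_n+T_n^{(j)}\quad(n\ge2).
\]
Let $f_0=0$, and let $f'$ and $f''$ be the parts of $f$ of orders $1,\dots,k$ and $k+1,\dots,2k$. Since $K_G$ is positive, Theorem 3 and Lemma 4(i) give
\[
K_{U^{(j)}}[f,f]\ge c\eta\bigl(\|f'\|_*^2+R\|f''\|_*^2\bigr)-o(1)\|f'\|_*^2-2C_M\|f'\|_*\|f''\|_*.
\]
We first choose $\eta>0$ so that $\eta|m_nG_n|\le2^{-j}\omega(\delta)^{1/j}$ for $n\le2k$. This is possible by (E0) and the assumption on $\omega$, and it does not involve $R$. We then choose $M$, and after it $R$, so large that the right-hand side is nonnegative.

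For each $n$, the series $U_n=\sum_jU_n^{(j)}$ converges locally uniformly, and $|U_l|\le C_n\omega(\delta)^{1/n}$ for $l\le n$. Indeed, the terms with $j\ge n$ are at most $2^{1-j}\omega^{1/n}$, and the finitely many others satisfy (E0). Therefore $S=\exp U$ satisfies $|S_n|\le C_n'\omega(\delta)$. The kernel $K_U^\circ$ is positive, so (E2) follows from~\eqref{exp}. Since $U_1=0$ and $m_3=0$, we have $S_3=\sum_jT_3^{(j)}$. $\square$

\medskip
{\it Proof of Theorem 2:} Now take $k_j=k$ for all $j$, and restrict all kernels to orders at most $k$. Let $K_*$ be the kernel of the form $\|f\|_*^2$, extended by zero when either set is empty.

Let $G$ be the Schwinger functions of $\lambda\varphi_p$, where $\lambda,p\in\{1,\dots,k\}$, and write $K_G=V_G*(1+R_{p,\lambda})$. Then $1+R_{p,\lambda}$ is the Gram kernel of the vectors
\[
\sum_{Y'\subset Y}G^{-1}(Y\setminus Y')\Psi(Y').
\]
The kernel $R_{p,\lambda}$ vanishes when either set is empty, so it is positive. For $|Y|=p$, the projection $E$ annihilates all terms with $Y'\ne Y$, whence $R_{p,1}[f_p,f_p]\ge c\|f_p\|_*^2$. The $(a,b)$ block of $R_{p,\lambda}$ is $\lambda^{a+b}$ times that of $R_{p,1}$, and the matrix $(\sum_\lambda\lambda^{a+b})_{a,b=1}^k$ is positive definite. Consequently $\sum_{p,\lambda}R_{p,\lambda}\ge c_1K_*$ for some $c_1>0$, and
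\[
\prod_{p,\lambda}(1+R_{p,\lambda})=1+c_1K_*+R',
\]
where $R'$ is positive and vanishes when either set is empty.

Let $\tilde G$ be the Schwinger functions of the sum of $k$ independent copies of each field $\lambda\varphi_p$. Choose $\eta>0$ so that all Taylor coefficients of $(1+c_1x+y)^ke^{-\eta x}$ of total degree at most $k$ are positive. By Lemma 4(i), we can arrange that $T=\sum_jT^{(j)}$ satisfies $K_T^\circ+\eta K_*\ge0$. For $S=\tilde G*\exp T$, formula~\eqref{exp} gives
\[
K_S=V_S*\exp(K_T^\circ+\eta K_*)*\bigl[(1+c_1K_*+R')^k*\exp(-\eta K_*)\bigr].
\]
Monomials in $K_*$ and $R'$ of degree greater than $k$ vanish on the orders considered, so all three factors are positive. By Lemma 4(ii), each $T_n$ is bounded and tends to zero when two groups of its arguments are separated. Hence $S$ inherits (E0) and (E4) from $\tilde G$. Every monomial of $\varphi_p$ contains exactly one charged field, so $\tilde G_1=\tilde G_3=0$ and $S_3=T_3$. $\square$

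\section{Concluding remarks}

The failure occurs at the lowest possible order, since the two-point function is bounded in the tube by its Euclidean values. The Schwinger functions of Theorem 1 are bounded away from coincident points, so they satisfy the infra-exponential estimates of~\cite{NM2}. Thus the use of modified hyperfunctions there cannot be avoided by any argument based on invariance, symmetry, and positivity. Theorem 2 shows that a proof of the original statement of~\cite{OS1}, if one exists, must use reflection positivity of unboundedly high orders merely to estimate $W_3$.

Both restrictions in Theorem 1 come from the terms added to restore positivity. The degree of the Wick polynomials in Theorem 3 grows with $k$, so the sum over all steps is not tempered, however small its coefficients. These terms also fail to decrease at large distances, so their exponential does not cluster. Whether (E0)--(E4) together imply temperedness in four dimensions is left open.

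\section*{Appendix: Proof of Lemma 3}

We call the differences $x_j-a$ and $x_j-b$ \emph{long}, and the differences $a-b$ and $x_i-x_j$ \emph{short}. Put $\varepsilon=\sum\Re A_j$ and $s_0=\sigma(a-b)$. Suppose first that $\varepsilon\le\varepsilon_0$, where $\varepsilon_0$ is a small constant, and that $|s_0|\le3$. Then each long difference $u$ has $\sigma(u)=-1+O(\sqrt\varepsilon)$ and $\Im\sigma(u)=O(\varepsilon)$, with the sign prescribed in~\eqref{side}.

Call a vector $u=\xi+i\eta$ \emph{almost real} if $\xi\cdot\xi=1+O(\sqrt\varepsilon)$ and $\eta=O(\varepsilon)$ in the rest frame of $\xi$. The identities
\[
\xi\cdot\xi=\eta\cdot\eta-\Re\sigma(u),\qquad2\,\xi\cdot\eta=-\Im\sigma(u)
\]
show that every $u\in\pm\cT$ with $\sigma(u)=-1+O(\sqrt\varepsilon)$ and $\Im\sigma(u)=O(\varepsilon)$ is almost real. For two almost real vectors, the boost between their rest frames has norm $O(|\xi\cdot\xi'|)$, and hence
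\begin{equation}
\sigma(u-u')=\sigma(\xi-\xi')+O(\varepsilon|\xi\cdot\xi'|).
\tag{A1}
\end{equation}
In particular, $|\sigma(u-u')|>3$ if $\xi$ and $\xi'$ have opposite time orientations.

If $a$ and $b$ lay in the same tube, some $x_j$ would lie in the other one. Then $x_j-a$ and $x_j-b$ would be almost real and, by the signs of $\Im\sigma$, oppositely oriented, contrary to $|s_0|\le3$. Replacing $\zeta$ by $-\zeta$ if necessary, we therefore have $a\in-\cT$ and $b\in\cT$.

Let $x=x_j\in\cT$; the case $x\in-\cT$ follows by conjugation and interchange of $a$ and $b$. The vector $u=x-a\in\cT$ is almost real and future directed. In its rest frame, $u=e_0+O(\sqrt\varepsilon)$, and both $\Im x$ and $\Im a$ are $O(\varepsilon)$. The vector $v=b-a\in\cT$ satisfies
\[
|\Im\mathbf v|\le|v^0|,\qquad|\Re\mathbf v|^2\le|s_0|+2|v^0|^2,\qquad2\,u\cdot v=\sigma(x-b)-\sigma(u)-s_0.
\]
Since $|v^0|\le|u\cdot v|+C\sqrt\varepsilon|v|$, it follows that $v$ is bounded in this frame. The vector $\Re x-b\in-\cT$ is then bounded and differs from $x-b$ by $O(\varepsilon)$, so it is almost real. Consequently $\Im b=O(\varepsilon)$, and $x-b$ is almost real. It is future directed because $|s_0|\le3$.

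Thus all long differences are almost real and future directed. Every short difference has the form $u-u'$ with $u,u'$ long. By (A1), its invariant is
\begin{equation}
s=2\varrho+O(\varepsilon(1+\varrho)),\qquad\varrho=\xi\cdot\xi'-\sqrt{(\xi\cdot\xi)(\xi'\cdot\xi')}\ge0.
\tag{A2}
\end{equation}
If $|s|\le3$, this gives $\Re s\ge|s|-C\varepsilon$.

To prove (a), note that $B=J(1+s)$ satisfies
\[
\Re B=\frac{|1+s|-1}{|1+\sqrt{1+s}|^2},\qquad|B|=\frac{|s|}{|1+\sqrt{1+s}|^2}<1.
\]
So $\Re B\ge c$ whenever $|s|\ge3$. Under our standing assumptions, $\Re B\ge c|B|-C\varepsilon$ therefore holds for every short difference, and (a) follows in this case for all small $\kappa_0,\kappa_1$. If $\varepsilon>\varepsilon_0$, it follows provided that $\kappa_0$ and $\kappa_1$ are small compared with $\varepsilon_0$. If $|s_0|>3$, it follows from $\Re B_0\ge c$ provided that $\kappa_1$ is small compared with $\kappa_0$.

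To prove (b), let $D$ be small. Then (A2) gives $\varrho=O(D)$ for all short differences. In the rest frame of $\Re(x_1-a)$, all long differences are thus $e_0+O(\sqrt D)$, and the imaginary parts of all points are $O(\varepsilon)$. Translating $\Re a$ to the origin, we obtain a configuration within $C\sqrt D$ of $\zeta_0$ that satisfies~\eqref{side}. $\square$

\end{document}
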